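\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Ad}{\mathrm{Ad}\,}
\newcommand{\Sign}{\mathrm{Sign}}
\newcommand{\Mo}{\mathcal{M}^{\,sec\,<\,0}}
\newcommand{\Mn}{\mathcal{M}^{\,sec\,\leq\,0}}
\newcommand{\sect}[1]{\bigskip\bigskip\noindent{\bf\Large #1}\par\medskip}
\newcommand{\subs}[1]{\bigskip\noindent{\bf\large #1}\par\smallskip}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}}
\begin{document}

\title{Moduli Spaces of Negatively and Nonpositively Curved Metrics
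with Infinite Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\sect{Section 0. Introduction.}

Let $X$ be a closed smooth manifold. Give the set of negatively curved
Riemannian metrics on $X$ the smooth topology, and identify two metrics when
they differ by scaling and by an element of the diffeomorphism group $DIFF(X)$.
The result is the {\it moduli space} $\Mo(X)$. Allowing zero sectional
curvatures we obtain the moduli space $\Mn(X)$.

Farrell and Ontaneda \cite{FO1} proved that the first of these spaces can be
disconnected, and can have non-trivial homotopy and homology groups, when $X$ is
hyperbolic. This raises the question of whether the geometries on one fixed
manifold can have an infinite amount of topology. We show that they can:
$\Mn(X)$ can have infinitely many components, and $\Mo(X)$ can have infinitely
generated homotopy groups in all degrees $\geq 2$ at once.

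The statement uses the following notation. Let $M$ be a closed connected
orientable hyperbolic manifold and $ISO(M)$ its isometry group. As in
\cite{FO1}, $\omega(\gamma)$ is the width of the normal tubular neighborhood of
an embedded closed geodesic $\gamma$. A {\it half-turn} of $M$ is an isometric
involution whose fixed set is a non-empty disjoint union of closed geodesics.
The $l$-torus is denoted by $\T^l$.

\hd{Main Theorem.} {\it For each $n=4k+3\geq 7$ there is a number $R=R(n)$ with
the following property. Let $M$ be a closed connected orientable hyperbolic
$n$-manifold with a half-turn $\tau$, and let $X$ be the mapping torus of
$\tau$. Consider the conditions:
\begin{enumerate}
\item[(i)] some component $\gamma$ of the fixed set of $\tau$ has
$\omega(\gamma)>R$;
\item[(ii)] the order of $ISO(M)$ is not divisible by $4$.
\end{enumerate}
Then:
\begin{enumerate}
\item[{\bf (a)}] If (i) holds, $\Mn(X\times\T^l)$ has infinitely many connected
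components, for every $l\geq 0$.
\item[{\bf (b)}] If (i) and (ii) hold, the groups $\pi_i(\Mo(M))$ and
$H_i(\Mo(M);\Z_2)$ are not finitely generated, for every $i\geq 2$.
\end{enumerate}}

The hypotheses can be met in every one of these dimensions.

\hd{Theorem 1.} {\it Let $n=4k+3\geq 7$. Every closed arithmetic hyperbolic
$n$-manifold of simplest type is commensurable with infinitely many manifolds
$M$ that have a half-turn and satisfy (i) and (ii).}

\hd{Corollary.} {\it In every dimension $\geq 8$ there is a closed locally
symmetric manifold whose moduli space of nonpositively curved metrics has
infinitely many components. In every dimension $4k+3\geq 7$ there is a closed
hyperbolic manifold $M$ such that none of the groups $\pi_i(\Mo(M))$, $i\geq 2$,
is finitely generated.}

Part (b) comes from a more precise statement. Let $\mathcal W$ be the wedge of
countably infinitely many copies of the suspension $\Sigma\RP^\infty$.

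\hd{Addendum to the Main Theorem.} {\it If (i) and (ii) hold, there is a based
map $\Phi:\Mo(M)\to\mathcal W$ through which the inclusion of every finite based
subcomplex of $\mathcal W$ factors, up to based homotopy. In particular $\Phi$
is onto on all homotopy and homology groups.}

\hd{Remarks.}

\noindent{\bf 1.} The base point of $\Mo(M)$ is the class of the hyperbolic
metric.

\noindent{\bf 2.} The number $R$ depends neither on the degree $i$ nor on the
length of $\gamma$.

\noindent{\bf 3.} Both parts rest on the construction of infinitely many
involutions of $M$, pairwise non-conjugate in $DIFF(M)$, each of which preserves
a negatively curved metric (Lemma 2.3).

\noindent{\bf 4.} We do not decide whether $\Mo(M)$ can have infinitely many
components. The classes in (b) are detected by metrics with symmetry, and we
make no claim about the Teichm\"uller space.

\medskip
The following comments place these results among earlier ones.

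\begin{enumerate}
\item[1.] Before dividing by diffeomorphisms, the spaces of negatively and of
nonpositively curved metrics on a closed negatively curved manifold of dimension
$\geq 10$ have infinitely many components \cite{FO2}, \cite{FO3}. The components
found there all meet one orbit of the diffeomorphism group, so the moduli spaces
do not distinguish them.

\item[2.] Non-zero classes in the Teichm\"uller space were constructed in
\cite{FO4}, \cite{FO5} and \cite{BFJ}. For the moduli space this was done in
\cite{FO1}, in degrees $0$, $1$ and $2p-4$ ($p$ an odd prime), when the
dimension is large compared with the degree. These papers use the warping
technique of Farrell and Jones \cite{FJ}: one fixes a compact family of gluing
maps and then asks for a tube or ball wide enough for that family. Our main
geometric point, Proposition 2.2, is that a tube of fixed width accommodates
certain non-compact families. Gluing maps that preserve the normal spheres of
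$\gamma$ may vary arbitrarily fast along $\gamma$. The price is that our metrics
are not uniformly pinched.

\item[3.] Farrell and Jiang \cite{FJi} recently showed that $\Mn(N\times\T^l)$,
for $N$ negatively curved, retracts onto the moduli space of flat tori. Like
them, we use the center of the fundamental group. Under lower curvature bounds,
moduli spaces with infinitely many components are known from \cite{KS} and
\cite{DKT}. We know of no earlier closed example for nonpositive curvature.

\item[4.] Without curvature conditions, infinite families of smooth actions of a
finite group are classical; see \cite{Wa} and the work of Schultz described
there. Finite group actions on exotic negatively curved manifolds are studied in
\cite{BT}.
\end{enumerate}

Section 1 contains topological preliminaries. Section 2 proves the Main Theorem
and its Addendum, assuming Lemma 2.1 and Proposition 2.2. Theorem 1 is proved in
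Section 3, Lemma 2.1 in Section 4, and Proposition 2.2 in Section 5.

\sect{Section 1. Preliminaries.}

Throughout, $n=4k+3\geq 7$ and $m=n-2=4k+1$. The antipodal map of $\bS^m$ is
denoted by $\iota$.

\subs{1.1. The Signature Invariant of an Involution.}

We use a version of the invariant of Atiyah and Singer \cite[\S 7]{AS}. A
compact oriented manifold of dimension $n$ or $n+1$, with a smooth orientation
preserving involution $T$, will be called {\it admissible} if every component of
the fixed set has codimension $n-1$. The fixed set may be empty.

For an admissible $W$ of dimension $n+1$, let $\Sign(T,W)$ be the signature of
the intersection form on the $(+1)$-eigenspace of $T$ in $H_{2k+2}(W;\R)$, minus
its signature on the $(-1)$-eigenspace. If $W$ is closed, this is the signature
of the self-intersection of the fixed set \cite[Prop.~6.15]{AS}. It is then
zero, because the fixed set is a surface and $n+1\geq 8$.

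Let $Y$ be a closed admissible $n$-manifold. Each fixed circle has a
neighborhood $\bS^1\times D^{n-1}$. Attaching handles $D^2\times D^{n-1}$ along
these gives an admissible bordism from $Y$ to a free involution. The oriented
bordism group $\Omega_n(B\Z_2)$ is finite, so for some $r\geq 1$ the union of
$r$ copies of $Y$ bounds an admissible $W$. Put
$$\sigma(Y)=\tfrac1r\,\Sign(T,W)\in\Q .$$
By Novikov additivity and the preceding paragraph, this does not depend on the
choices. It changes sign with the orientation, so $|\sigma(Y)|$ is an invariant
of equivariant diffeomorphism when $Y$ is connected.

The next Lemma is an easy equivariant case of Wall's formula \cite{W1}.

\hd{Lemma 1.1.1.} {\it Let $A$, $B$, $C$ be admissible $n$-manifolds with the
same boundary $S$, on which $T$ acts freely. If $H_{2k+1}(S;\R)=0$, then}
$$\sigma(A\cup -B)+\sigma(B\cup -C)=\sigma(A\cup -C).$$

\hd{Proof.} Attach $A\times I$, $B\times I$ and $C\times I$ to the product of
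$S$ with a hexagon, along alternate sides. We get an admissible $W$ whose
boundary consists of $A\cup -B$, $B\cup -C$ and $C\cup -A$. By the
Mayer--Vietoris sequence, $H_{2k+2}(W;\R)$ is spanned by classes from $A$, $B$
and $C$. These come from $\partial W$, so the intersection form of $W$ is zero.
This proves the Lemma.

\hd{Corollary 1.1.2.} {\it Let a closed admissible $n$-manifold contain two
disjoint compact $n$-dimensional submanifolds that are interchanged by $T$, each
with boundary $\bS^2\times\bS^{m-1}$. Replacing them equivariantly by two copies
of another compact oriented manifold with that boundary does not change
$\sigma$.}

\hd{Proof.} We have $H_{2k+1}(\bS^2\times\bS^{4k};\R)=0$. By Lemma 1.1.1 the
change is the invariant of two interchanged copies of a closed manifold. A
multiple of this bounds two interchanged copies of a compact manifold, and for
these $\Sign(T,\cdot)$ vanishes. This proves the Corollary.

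\subs{1.2. Twisting by a Loop.}

Let $Y$ be an oriented homotopy $m$-sphere with a free smooth involution $T$.
Let $\cG(Y)$ be the group of orientation preserving diffeomorphisms of $Y$ that
commute with $T$. For $Y=\bS^m$ we always take $T=\iota$. Loops in
diffeomorphism groups are smooth and based at the identity. A loop $\lambda$ in
$\cG(Y)$ gives the equivariant diffeomorphism
$\varphi_\lambda(\theta,y)=(\theta,\lambda_\theta(y))$ of $\bS^1\times Y$. Let
$E_\lambda$ be the $Y$-bundle over $\bS^2$ with this clutching map.

\hd{Lemma 1.2.1.} {\it There is a homomorphism $\delta:\pi_1(\cG(Y))\to\Q$ with
the following property. If $A$ and $B$ are admissible with boundary
$\bS^1\times Y$, then regluing $A\cup -B$ by $\varphi_\lambda$ adds
$\delta(\lambda)$ to $\sigma$. Moreover $\delta(\lambda)=\sigma(E_\lambda)$.}

\hd{Proof.} Let $B_\lambda$ be $B$ with its boundary identification changed by
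$\varphi_\lambda$. Since $H_{2k+1}(\bS^1\times Y;\R)=0$, Lemma 1.1.1 shows that
the change in $\sigma$ is $\sigma(B\cup -B_\lambda)$. This does not depend on
$A$. Changing the identification of $\partial A$ instead shows that it does not
depend on $B$. Homotopic loops give isotopic gluing maps, and regluing twice
shows that $\delta$ is additive. For the last statement take $A=B=D^2\times Y$,
and note that $\sigma(\bS^2\times Y)=\Sign(T,D^3\times Y)=0$. This proves the
Lemma.

\subs{1.3. The Equivariant Hopf Map.}

Let $b\mapsto\bar b$ be the reflection of $\bS^2$ in its equator, and let $*$ be
a point of the equator. Let $P^j=\R^j\cup\{\infty\}$ be the $j$-sphere with the
involution $v\mapsto -v$.

\hd{Lemma 1.3.1.} {\it For each $j\geq 2$ there is a smooth map
$c:\bS^1\times P^j\to\bS^2$ such that:
\begin{enumerate}
\item[1.] $c(s,v)=*$ if $v=\infty$, or if $s$ is near the base point of $\bS^1$;
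\item[2.] $c(s,-v)=\overline{c(s,v)}$;
\item[3.] the loop $c(\cdot,0)$ has degree $\pm 2^{j-1}$ in the equator, where
the sign can be prescribed.
\end{enumerate}}

\hd{Proof.} As a space with involution, $\bS^1\wedge P^2$ is the unit sphere of
$\C^2$ with complex conjugation, and $\bS^1\wedge P^1$ is $\mathbb{CP}^1=\bS^2$
with complex conjugation. The Hopf map between them is equivariant and has
degree $\pm2$ on the fixed circles. Smashing it with the spheres $P^i$ and
composing, we get a based equivariant map $\bS^1\wedge P^j\to\bS^2$ of degree
$\pm2^{j-1}$ on the fixed circles. Make it constant near the base point, and
approximate the resulting map on $\bS^1\times P^j$ by a smooth equivariant one.
Reversing $\bS^1$ changes the sign. This proves the Lemma.

\sect{Section 2. Proof of the Main Theorem.}

The topological input is the following Lemma, whose proof is in Section 4.

\hd{Lemma 2.1.} {\it There is a loop $\lambda$ in $\cG(\bS^m)$, with
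$\delta(\lambda)\neq 0$, that is null-homotopic in $DIFF(\bS^m)$.}

Place $\lambda$ on the equator of $\bS^2$. Extend it over the upper hemisphere
by a null-homotopy that is stationary in a collar of the equator, and over the
lower hemisphere by conjugating with $\iota$. We get a smooth map
$$\beta:\bS^2\to DIFF(\bS^m),\qquad \beta_*=1,\qquad
\beta_{\bar b}=\iota\,\beta_b\,\iota .$$
This map is fixed once and for all, for the given $n$.

Let $M$ and $\tau$ be as in the Main Theorem, and let $\gamma$ be a fixed
geodesic of $\tau$, of length $\ell$. Let $U$ be an embedded open tube about
$\gamma$. Parallel translation gives polar coordinates $(s,\rho,x)$ on $U$,
where $s\in[0,\ell]$, $\rho$ is the distance to $\gamma$, and $x\in\bS^m$. The
ends $s=0$ and $s=\ell$ are identified by a rotation, and
$\tau(s,\rho,x)=(s,\rho,-x)$.

For $j\geq 2$ take $c$ from Lemma 1.3.1, with $\bS^1=\R/\ell\Z$. For $v\in P^j$
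let $M_{j,v}$ be obtained from the disjoint union of $M\setminus\gamma$ (the
{\it outer chart}) and $U$ (the {\it inner chart}) by identifying
$$(s,\rho,x)\in M\setminus\gamma\qquad\mbox{with}\qquad
(s,\rho,\beta_{c(s,v)}(x))\in U\setminus\gamma .$$
These manifolds form a smooth bundle over $P^j$, and $M_{j,\infty}=M$. By the
symmetry of $\beta$ and $c$, applying $\tau$ in both charts gives
diffeomorphisms $\tau:M_{j,v}\to M_{j,-v}$.

\hd{Proposition 2.2.} {\it There is a number $R$, depending only on $\beta$,
such that the following holds if $\omega(\gamma)>R$. For every $j\geq 2$ there
are negatively curved metrics $G_v$ on $M_{j,v}$, depending smoothly on
$v\in P^j$, such that:
\begin{enumerate}
\item[1.] $\tau:(M_{j,v},G_v)\to(M_{j,-v},G_{-v})$ is an isometry;
\item[2.] $G_\infty$ is joined to the hyperbolic metric by a path of
$\tau$-invariant negatively curved metrics on $M$.
\end{enumerate}}

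The proof is in Section 5. This $R$ is the number in the Main Theorem, and we
assume (i) from now on. Write $M_j=M_{j,0}$ and denote its involution by
$\tau_j$. Lemma 1.2.1 gives
$\sigma(M_j)=\sigma(M)\pm2^{j-1}\delta(\lambda)$. We choose the signs in Lemma
1.3.1 so that
$$|\sigma(M_j)|=|\sigma(M)|+2^{j-1}|\delta(\lambda)| .\eqno(1)$$

\hd{Lemma 2.3.} {\it Each $M_j$ is diffeomorphic to $M$, and $\tau_j$ preserves
a negatively curved metric. No two of the involutions $\tau,\tau_2,\tau_3,\dots$
are smoothly conjugate. Their mapping tori are all diffeomorphic to $X$.}

\hd{Proof.} The first statement holds because $P^j$ is connected and $\tau_j$
preserves $G_0$. The second follows from (1). For the third, note that $\tau$ is
an involution of the total space $\bigcup_vM_{j,v}$, covering that of $P^j$.
Taking mapping tori gives a smooth $M$-bundle over the mapping torus of $P^j$.
The fixed points $0$ and $\infty$ determine two loops in this base, which are
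freely homotopic because $P^j$ is simply connected. So the bundles over these
loops are isomorphic. Their total spaces are the mapping tori of $\tau_j$ and
$\tau$. This proves the Lemma.

\hd{Proof of part (a).} Write $X'=X\times\T^l$, let $Z$ be the center of
$\pi_1(X')$, and let $\T=(Z\otimes\R)/Z$. Each nonpositively curved metric $g$
on $X'$ determines a smooth action of $\T$ on $X'$, by the Center Theorem of
Lawson and Yau \cite{LY}. Explicitly, for $z\in Z$ the vector field
$V_z(x)=\exp_x^{-1}(zx)$ on the universal cover is parallel, is invariant under
$\pi_1(X')$, and depends additively on $z$. These fields generate the action.

By the implicit function theorem $V_z$ depends continuously on $g$ in the smooth
topology, hence so does the action. Sufficiently close smooth actions of a
compact Lie group on a closed manifold are conjugate \cite{P}. Call two actions
{\it equivalent} if they differ by a diffeomorphism of $X'$ and an automorphism
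of $\T$. The equivalence class of the action is then a locally constant function
on $\Mn(X')$. We show that it takes infinitely many values.

By Lemma 2.3 there are diffeomorphisms
$$X'\cong\big(M_j\times\R/2\Z\times\T^l\big)\big/\,\Z_2 ,$$
where $\Z_2$ acts by $(y,t,z)\mapsto(\tau_jy,t+1,z)$. The product of an
invariant negatively curved metric on $M_j$ with a flat metric descends to a
nonpositively curved metric on $X'$. A cocompact group of isometries of the
universal cover of $M_j$ has trivial center. So $Z$ is the lattice of the torus
$\R/2\Z\times\T^l$, and for this metric $\T$ acts by translations of that torus.
The action lifts to a free action on the double cover $M_j\times\T$. The orbit
space of the lifted action, with the involution induced by the covering
transformation, is $(M_j,\tau_j)$.

Now $X'$ has finitely many double covers, and an action of $\T$ has at most one
lift to each. So one equivalence class of actions produces in this way only
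finitely many manifolds with involution, up to conjugacy. By Lemma 2.3
infinitely many classes occur. This proves part (a).

\hd{Proof of the Addendum.} Assume (ii) as well. Let $\mathcal T$ be the
Teichm\"uller space of negatively curved metrics on $M$, obtained by dividing
only by scaling and by diffeomorphisms homotopic to the identity. It is
metrizable \cite[\S4]{FO1}. By Mostow rigidity $ISO(M)=Out(\pi_1M)$ and
$\Mo(M)=\mathcal T/ISO(M)$. The order of $ISO(M)$ is twice an odd number, so
this group has a subgroup $O$ of index two, and $\tau\notin O$. Thus
$\cN=\mathcal T/O$ is a metrizable space with an involution, induced by $\tau$,
whose orbit space is $\Mo(M)$.

Let $F\subset\cN$ be the fixed set. The isometry group of a negatively curved
metric $g$ injects into $Out(\pi_1M)$. Hence $[g]\in F$ exactly when $g$ has an
isometric involution, and by Sylow's theorem this involution is unique up to
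conjugacy. By Ebin's Slice Theorem \cite{E}, the isometry group of every metric
near $g$ is conjugate in $DIFF(M)$ to a subgroup of the isometry group of $g$.
So the conjugacy class of the involution is locally constant on $F$.

Define $\kappa:F\to\Z$ to be $j$ where the involution is conjugate to $\tau_j$,
$j\geq2$, and $0$ elsewhere. This is well defined by Lemma 2.3, and it is
continuous. By Tietze's theorem and averaging, it extends to an invariant
continuous function $\kappa:\cN\to[0,\infty)$.

Let $\widehat{\mathcal W}$ be the wedge, at the south poles, of countably many
copies of the unreduced suspension of $\bS^\infty$. It is contractible. The
antipodal map of $\bS^\infty$ gives it an involution with orbit space
$\mathcal W$. Choose a function $\alpha:\{2,3,\dots\}\to\{1,2,\dots\}$ that
takes every value infinitely often. By running up and down the suspension
coordinates we get an equivariant map
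$$\Psi:\bS^\infty\times[0,\infty)\to\widehat{\mathcal W}$$
such that $\Psi(y,t)$ is the base point for $t$ near $0$, and is the north pole
of the $\alpha(j)$-th summand for $t$ near an integer $j\geq 2$.

The involution is free on $\cN\setminus F$, so there is an equivariant map
$e:\cN\setminus F\to\bS^\infty$. Put $\widehat\Phi(x)=\Psi(e(x),\kappa(x))$.
Near each point of $F$ this expression is a constant that does not involve $e$.
So it defines a continuous equivariant map
$\widehat\Phi:\cN\to\widehat{\mathcal W}$. Let $\Phi:\Mo(M)\to\mathcal W$ be the
induced map of orbit spaces.

Next we map $P^j$ to $\cN$. Each loop $s\mapsto\beta_{c(s,v)}$ is
null-homotopic, because $v$ can be moved to $\infty$. Hence there are
diffeomorphisms $M_{j,v}\to M$ that are the identity outside $U$, and locally
they can be chosen continuously in $v$. Two choices differ by a diffeomorphism
of $M$ that is the identity outside $U$, and such a diffeomorphism acts
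trivially on $\pi_1M$. Pushing the metrics $G_v$ forward therefore gives a well
defined continuous map $f_j:P^j\to\cN$. It is equivariant by item 1 of
Proposition 2.2.

We have $\kappa f_j(\infty)=0$ and $\kappa f_j(0)=j$. So $\widehat\Phi f_j$
agrees on $\{0,\infty\}$ with the standard inclusion of $P^j$, regarded as the
suspension of $\bS^{j-1}$, in the $\alpha(j)$-th summand. The space $P^j$ is
obtained from $\{0,\infty\}$ by attaching freely permuted cells, and
$\widehat{\mathcal W}$ is contractible. Hence the two maps are equivariantly
homotopic relative to $\{0,\infty\}$. Passing to orbit spaces, the composition
$$\Sigma\RP^{j-1}\longrightarrow\Mo(M)\stackrel{\Phi}{\longrightarrow}
\mathcal W$$
is homotopic to the inclusion in the $\alpha(j)$-th summand. The path in item 2
of Proposition 2.2 is sent by $\Phi$ to the base point, so we may take the first
map to be based at the hyperbolic metric. By the choice of $\alpha$, every
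finite subcomplex of $\mathcal W$ lies in a finite wedge of such subspaces
$\Sigma\RP^{j-1}$. This proves the Addendum.

\hd{Proof of part (b).} Let $i\geq 2$. The group $H_i(\mathcal W;\Z_2)$ is an
infinite sum of copies of $\Z_2$. By the Hilton--Milnor Theorem
\cite[XI.6]{Wh}, the $i$-th homotopy group of a wedge of $r$ copies of
$\Sigma\RP^\infty$ has a direct summand consisting of one copy of
$$\pi_i\big(\Sigma(\RP^\infty)^{\wedge(i-1)}\big)=\Z_2$$
for each basic product of weight $i-1$ in $r$ letters. The number of these tends
to infinity with $r$, and the finite wedges are retracts of $\mathcal W$. So
$\pi_i(\mathcal W)$ is not finitely generated. Part (b) now follows from the
Addendum. This proves the Main Theorem.

\sect{Section 3. Proof of Theorem 1.}

Let $K\subset\R$ be a totally real number field other than $\Q$. Let
$q=\sum_{i=0}^na_ix_i^2$ be a form over $K$, with $a_0<0<a_1,\dots,a_n$, all of
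whose other conjugates are definite. Regard $ISO(\Ha^n)$ as the subgroup of
$O(q,\R)$ that preserves each sheet of the hyperboloid. Its integral points form
a cocompact lattice, and the commensurability classes in Theorem 1 are the
classes of such lattices. This lattice contains
$$\tau=\mathrm{diag}(1,1,-1,\dots,-1),$$
whose fixed set in $\Ha^n$ is a line. Let $N$ be a maximal lattice containing
the integral points. Fix $C>4R$. We will find a congruence subgroup $\Gamma$ of
$N$, normalized by $\tau$, such that $M=\Ha^n/\Gamma$ satisfies (i) and (ii) and
has no closed geodesic of length $\leq C$. Letting $C\to\infty$ then proves the
Theorem.

Identify the Lie algebra of $O(q)$ with $\Lambda^2K^{n+1}$, with its invariant
form and its orthogonal basis $e_{ij}=e_i\wedge e_j$. Let $X_1,\dots,X_r$ be the
following elements, in any order:
$$e_{23},\ e_{34},\ \dots,\ e_{n-1,n},\qquad e_{02},\qquad e_{13},\qquad
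e_{04}+e_{15},\qquad\sum_{i\geq2,\ j\geq i+2}e_{ij}.$$
They are pairwise orthogonal eigenvectors of $\tau$. Their norms are non-zero,
as one sees at a definite place.

\hd{Lemma 3.1.} {\it Over a field in which $2a_0\cdots a_n\neq0$, the orthogonal
complement of the $X_i$ generates the Lie algebra, and the only elements of
$O(q)$ that preserve the line of every $X_i$ are $\pm1$ and $\pm\tau$.}

\hd{Proof.} The complement contains $e_{0j}$ for $j\neq2,4$ and $e_{1j}$ for
$j\neq3,5$. These pairs of indices form a connected graph on $\{0,\dots,n\}$, so
brackets give every $e_{ij}$. An orthogonal map that preserves the lines
preserves the planes $\langle e_i,e_{i+1}\rangle$ for $i\geq2$, and the planes
$\langle e_0,e_2\rangle$ and $\langle e_1,e_3\rangle$. So it is diagonal, with
entries $\epsilon_i=\pm1$. The last element of the list forces
$\epsilon_2=\dots=\epsilon_n$, and then $e_{04}+e_{15}$ forces
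$\epsilon_0=\epsilon_1$. This proves the Lemma.

\hd{The choice of a prime.} We need three observations about $N$.

\begin{enumerate}
\item[{\bf 1.}] Each element of $N$ is a real multiple of a matrix over $K$
\cite{Bo}. Since $N$ is finitely generated, for almost all primes $\fp$ of $K$
each element is a multiple of a matrix in $GL_{n+1}(\cO)$, where $\cO\subset K$
is the local ring at $\fp$.

\item[{\bf 2.}] For $x\in N$ the trace of $\Ad x$ is an integer of $K$, and its
other conjugates are bounded by $d_0=\dim O(q)$. So these traces take finitely
many values on the set of $x\in N$ that move some point of $\Ha^n$ a distance
$\leq d_0C$. For almost all $\fp$ these values are distinct modulo $\fp$.

\item[{\bf 3.}] An involution in $N$ with non-zero trace is itself a matrix over
$K$, by item 1. If its $(-1)$-eigenspace is a plane, this plane is definite at
every real place, so its discriminant is totally positive. Since $N$ has
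finitely many conjugacy classes of involutions, only finitely many such
discriminants $D_1,\dots,D_s$ occur, up to squares. The totally real field
$K(\sqrt{D_1},\dots,\sqrt{D_s})$ contains no square root of $a_0a_1$. By
Chebotarev's theorem there are infinitely many unramified primes $\fp$ of degree
one modulo which all the $D_i$ are non-zero squares and $a_0a_1$ is not a
square.
\end{enumerate}

Choose $\fp$ as in these three items, with large residue characteristic $p$.
Then $\cO/p^i\cO=\Z/p^i\Z$. Let $\fg=\Lambda^2\cO^{n+1}$. Since $p$ is large,
the $a_i$ and the norms of the $X_i$ are units, the Killing form of $\fg$ is
unimodular, and the adjoint representation of $\fg/p\fg$ is absolutely
irreducible.

Let $N_i$ be the kernel of the action of $N$ on $\fg/p^i\fg$. The quotients
$N_1/N_i$ are finite $p$-groups. The elements of $N_1$ are multiples of matrices
that are scalar modulo $p$. Hence they have determinant $1$.

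\hd{Lemma 3.2.} {\it A non-trivial element of $N_1$ moves every point of $\Ha^n$
a distance $>C$. An element of $N_1\tau$ that has a fixed point is an involution
whose fixed set is a line.}

\hd{Proof.} Let $x\in N_1$ move some point a distance $\leq C$. By item 2 the
trace of $\Ad x^i$ equals $d_0$ for $1\leq i\leq d_0$, so $\Ad x$ is unipotent.
Since $N$ is cocompact, $x=1$.

Let $x\in N_1\tau$ have a fixed point. Then $x^2=1$ by the first part. Also $x$
is a multiple of a matrix congruent to $\tau$ modulo $p$, so its trace is
non-zero. It follows that $x\in GL_{n+1}(\cO)$ and $x\equiv\pm\tau$ modulo $p$.
If $x\equiv-\tau$, the $(-1)$-eigenspace of $x$ is a plane that reduces to
$\langle e_0,e_1\rangle$. Its discriminant is then not a square modulo $\fp$,
contrary to item 3. So $x\equiv\tau$, and the $(+1)$-eigenspace of $x$ is a
plane. This proves the Lemma.

\hd{The subgroup.} For $x\in N_r$ write $\Ad x=1+p^r\Delta_x$. Modulo $p^r$, the
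endomorphism $\Delta_x$ is a derivation, so it equals $\mathrm{ad}(\log x)$ for
a unique element $\log x\in\fg/p^r\fg$. The map $\log$ is an $N$-equivariant
homomorphism with kernel $N_{2r}$. It is onto, because by strong approximation
\cite{Kn} the integral points of $Spin(q)$ are dense in its $\fp$-adic integral
points. Let $\fu\subset\fg$ be the orthogonal complement of the $X_i$, and put
$$L=\fu\oplus\bigoplus_{i=1}^rp^i\cO X_i,\qquad
\Gamma=\{x\in N_r:\ \log x\in L/p^r\fg\}.$$
Since $\tau$ preserves $L$, it normalizes $\Gamma$.

\hd{Lemma 3.3.} {\it The normalizer of $\Gamma$ in $ISO(\Ha^n)$ is contained in
$N_1\cup N_1\tau$.}

\hd{Proof.} Let $y$ normalize $\Gamma$. Conjugation by $\Ad y$ permutes the
$\Delta_x$, $x\in\Gamma$, so it preserves the unital $\cO$-algebra $\mathcal A$
that they generate. The image of $\mathcal A$ in $\mathrm{End}(\fg/p\fg)$
contains $\mathrm{ad}\,\fu$, hence $\mathrm{ad}\,\fg$ by Lemma 3.1, hence
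everything by Burnside's theorem. Nakayama's lemma gives
$\mathcal A=\mathrm{End}_\cO(\fg)$. So $y$ normalizes
$\{x\in\Gamma:\Delta_x\in p^r\mathcal A\}=N_{2r}$. The normalizer of $N_{2r}$ is
a lattice containing $N$, and $N$ is maximal. Thus $y\in N$.

It follows that $\Ad y$ preserves both $\fg$ and $L$. For $0\leq i\leq r$ it
then preserves the reduction of $\fg\cap p^{-i}L$ modulo $p$, which is spanned
by $\fu$ and $X_1,\dots,X_i$. Taking orthogonal complements, it preserves the
line of each $X_i$ modulo $p$. Over the algebraic closure of the residue field,
the reduction of $\Ad y$ comes from an element of $O(q)$. By Lemma 3.1 it is
the reduction of $1$ or of $\Ad\tau$. This proves the Lemma.

By Lemma 3.2, $M=\Ha^n/\Gamma$ is a closed orientable hyperbolic manifold with
no closed geodesic of length $\leq C$, and $\tau$ induces a half-turn of $M$.
Two distinct lifts of a fixed geodesic $\gamma$ are the fixed lines of two
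distinct involutions in $\Gamma\tau$. Their product is a non-trivial element of
$\Gamma$, and it moves some point at most twice the distance between the lines.
So this distance exceeds $C/2$, and $\omega(\gamma)\geq C/4>R$. This is (i). By
Lemma 3.3 the order of $ISO(M)$ is twice a power of $p$, which gives (ii). This
proves Theorem 1.

\sect{Section 4. Proof of Lemma 2.1.}

The loop comes from a circle action on a Brieskorn sphere. Let $d\geq3$ be odd.
For $w=(z_0,z)\in\C\times\C^{2k+1}$ put
$$Q(z)=z_1^2+\dots+z_{2k+1}^2,\qquad f(w)=z_0^d+Q(z),\qquad
Y_d=\{w:\ f(w)=0,\ |w|=1\}.$$
Then $Y_d$ is a homotopy $m$-sphere \cite{Br}. The unit circle acts by
$\theta\cdot(z_0,z)=(\theta^2z_0,\theta^dz)$, and
$f(\theta\cdot w)=\theta^{2d}f(w)$. The element $-1$ acts as the involution
$T(z_0,z)=(z_0,-z)$, which is free on $Y_d$. So the circle action is a loop
$\lambda_d$ in $\cG(Y_d)$.

\hd{Lemma 4.1.} {\it We have $\delta(\lambda_d)=\pm(d^2-1)$.}

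\hd{Proof.} Let $V$ be the compact Milnor fiber of the polynomial $f(w)-u^{2d}$,
with $T$ acting trivially on $u\in\C$. It is admissible of dimension $n+1$. By
weighted homogeneity, $\partial V$ is equivariantly diffeomorphic to the
intersection of $\{f(w)=u^{2d}\}$ with the boundary of
$\{|w|\leq1,\ |u|\leq\epsilon\}$, with corners rounded. For small $\epsilon$
this intersection has two pieces.

The piece $|u|=\epsilon$ is $\bS^1\times Z$, where
$Z=\{f=\epsilon^{2d},\ |w|\leq1\}$ is the Milnor fiber of $f$. Here
$(\theta,w')$ corresponds to $(u,w)=(\epsilon\theta,\theta\cdot w')$. The piece
$|w|=1$ is a tubular neighborhood $D^2\times Y_d$ of $\{u=0\}$. We choose its
product structure equivariantly for $T$ and for the circle action
$(u,w)\mapsto(\theta u,\theta\cdot w)$, and use it at $u=\epsilon$ to identify
$\partial Z$ with $Y_d$. The two pieces are then glued by
$(\theta,y)\mapsto(\theta,\theta\cdot y)$, which is $\varphi_{\lambda_d}$.

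Gluing them by the identity gives $\partial(D^2\times Z)$. This has $\sigma=0$,
since $Z$ is homotopy equivalent to a wedge of $(2k+1)$-spheres. By Lemma 1.2.1,
$\delta(\lambda_d)=\pm\Sign(T,V)$.

By Pham's theorem \cite[\S9]{Mi}, $V$ is equivariantly homotopy equivalent to a
join of finite sets, one for each variable. The involution interchanges the two
points in each of $2k+1$ of these sets and fixes the other sets. So it acts by
$-1$ on the middle homology, and $\Sign(T,V)$ is minus the signature of $V$.

Brieskorn's formula \cite{Br} (see also \cite{St}) computes the signature of the
Milnor fiber of $\sum x_i^{b_i}$, when its complex dimension is even. Up to
sign, it is the number of integer tuples $0<j_i<b_i$ with
$\sum j_i/b_i\in(0,1)$ modulo $2$, minus the number with $\sum j_i/b_i\in(1,2)$
modulo $2$. In our case the sums are
$$k+\tfrac12+\tfrac{2i+j}{2d},\qquad 0<i<d,\quad 0<j<2d .$$
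The pairs with $d<2i+j<3d$ count with one sign. There are $(d-1)(d-3)/2$ pairs
with $2i+j<d$ or $2i+j>3d$, and they count with the other sign. The $d-1$ pairs
with $2i+j\in\{d,3d\}$ do not count. So the signature is, up to sign,
$$(d-1)(2d-1)-(d-1)(d-3)-(d-1)=d^2-1 .$$
This proves the Lemma.

The quotients $Y_d/T$ were studied by Giffen \cite{G} and Browder \cite{Bw}, who
obtained much finer results than the next one. We include a short proof of what
we need.

\hd{Lemma 4.2.} {\it For some odd $d\geq3$, $Y_d/T$ is diffeomorphic to the
connected sum of $\RP^m$ with a homotopy sphere.}

\hd{Proof.} Let $\Omega$ be the bordism group of closed $m$-manifolds with a
real line bundle $\xi$ and a stable isomorphism of the tangent bundle with
$(m+1)\xi$. It is finite by the Pontryagin--Thom construction, since $(m+1)\xi$
is orientable and $\RP^\infty$ is rationally acyclic and of finite type.

Regard $\RP^m$ as the quotient of the unit sphere of $\C^{2k+1}$. Then $Q$ is a
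function on $\RP^m$, with $|Q|\leq1$. Consider
$$z_0^d+Q(z)-t\qquad\mbox{on}\qquad\C\times\RP^m\times[0,2].$$
Zero is a regular value of this function and of its restrictions to $t=0$ and
$t=2$. Indeed, at a zero with $z_0=0$ the number $Q(z)$ is real. There
$\mathrm{Im}\,Q$ has non-zero differential, and if $t=0$ then $Q$ is a
submersion. The zero set is therefore a compact bordism with framed normal
bundle, and it gives a relation in $\Omega$.

Its end $t=0$ is identified with $Y_d/T$ by weighted rescaling. Its end $t=2$
consists of $d$ disjoint graphs over $\RP^m$. Their framings are homotopic to
the standard one, because $H^1(\RP^m;\Z)=0$. Hence $[Y_d/T]=d\,[\RP^m]$ in
$\Omega$.

Take $d=2|\Omega|+1$. Then there is a connected bordism $(W,\xi)$ from $\RP^m$
to $Y_d/T$. The tautological nowhere zero section of $(m+1)\xi$ over $\RP^m$
extends to a nowhere zero section over $W$, since isolated zeros can be pushed
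out through the other end. This section defines a normal map $W\to\RP^m$ that is
the identity on $\RP^m$. Its restriction to $Y_d/T$ has degree one and is
covered by an equivariant map $Y_d\to\bS^m$, so it is a homotopy equivalence.

Thus $Y_d/T$ defines an element of the smooth structure set of $\RP^m$ with
trivial normal invariant. By the surgery exact sequence it lies in the orbit of
$\RP^m$ under $L_{4k+2}(\Z[\Z_2])$. This group is $\Z_2$ and is the image of
$L_{4k+2}(\Z)$ \cite[\S10 and Thm.~13A.1]{W2}. So it acts by connected sum with
homotopy spheres. This proves the Lemma.

Fix $d$ as in Lemma 4.2. There is a smooth closed disc $D\subset Y_d/T$ whose
closed complement is diffeomorphic to the closed complement of a disc in
$\RP^m$. The space of orientation preserving embeddings of a disc in $Y_d/T$ is
homotopy equivalent to the oriented frame bundle, so its fundamental group is
finite. By isotopy extension, some positive power of $\lambda_d$ is therefore
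homotopic in $\cG(Y_d)$ to a loop that is the identity near the two lifts of
$D$. Transfer this loop to $\bS^m$, extending it by the identity over the two
discs. We get a loop $\lambda'$ in $\cG(\bS^m)$. The transfer changes the
associated bundle over $\bS^2$ as in Corollary 1.1.2. By Lemmas 1.2.1 and 4.1,
$\delta(\lambda')\neq0$.

It remains to make the loop null-homotopic in $DIFF(\bS^m)$. Since $\lambda'$ is
the identity on a disc, it is homotopic in $DIFF(\bS^m)$ to a loop $\mu$
supported in a small disc $D'$ disjoint from $\iota D'$. The pointwise product
$\mu'=\mu\cdot(\iota\mu\iota)$ is a loop in $\cG(\bS^m)$. The bundle $E_{\mu'}$
differs from $\bS^2\times\bS^m$ as in Corollary 1.1.2, so $\delta(\mu')=0$. On
the other hand $\iota$ is isotopic to the identity, because $m$ is odd. Hence
$\mu'$ is homotopic to $(\lambda')^2$ in $DIFF(\bS^m)$. The loop
$\lambda=(\lambda')^2(\mu')^{-1}$ has both required properties. This proves
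Lemma 2.1.

\sect{Section 5. Proof of Proposition 2.2.}

We first put a negatively curved metric on each normal disc of $\gamma$. We then
shrink these discs by a factor $\epsilon$, without shrinking $\gamma$, so that
at their own scale they vary slowly along $\gamma$. Finally we join this thin
tube to the hyperbolic metric. Only $\epsilon$ will depend on $j$ and $\ell$.

\hd{Step 1. The normal discs.} This is the construction of Farrell and Jones
\cite{FJ}. Let $h$ be the round metric on $\bS^m$. Fix a smooth function
$\chi:\R\to[0,1]$ that is $0$ on $(-\infty,1/3]$ and $1$ on $[2/3,\infty)$. For
$R_1>0$ and $b\in\bS^2$ put, on $(0,R_1]\times\bS^m$,
$$g_b=dt^2+\sinh^2(t)\,h_{b,t},\qquad
h_{b,t}=\big(1-\chi(t/R_1)\big)\,\beta_b^*h+\chi(t/R_1)\,h .$$
For $t\leq R_1/3$ this is the hyperbolic metric in the polar coordinates
$(t,\beta_b(x))$. Using these coordinates near the center, $g_b$ is a smooth
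metric on a disc, and $\cosh t$ is a smooth function on it.

The metrics $h_{b,t}$ lie in a compact family that does not depend on $R_1$, and
their $t$-derivatives are $O(1/R_1)$. Let $R_1\to\infty$. Uniformly for
$t\geq R_1/3$, the shape operator of the level sets of $t$ tends to the
identity, its first derivatives tend to zero, and the intrinsic curvature of the
level sets tends to zero. By the Gauss, Codazzi and Riccati equations the
sectional curvatures of $g_b$ tend to $-1$. So we can fix $R_1$ and $c_0>0$,
depending only on $\beta$, such that for all $b$
$$sec(g_b)\leq-c_0,\qquad \mathrm{Hess}_{g_b}(\cosh t)\geq 2c_0\,g_b .\eqno(2)$$
We now choose $R$ so that
$$\frac{\sinh R}{R}>\cosh R_1 .\eqno(3)$$

\hd{Step 2. The thin tube.} Fix $M$, $\gamma$, $j$ and $c$, with
$\omega(\gamma)>R$. For small $\epsilon>0$ use the coordinate $t=\rho/\epsilon$
on the part $\{\rho\leq\epsilon R_1\}$ of $M_{j,v}$. In this coordinate the part
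is a disc bundle over $\gamma$ that does not depend on $\epsilon$, and
$g_{c(s,v)}$ is a smooth metric on its fiber over $s$. Let $\partial_s^{out}$
and $\partial_s^{in}$ be the coordinate fields of the outer and inner charts,
and put
$$\zeta=\chi(t/R_1)\,\partial_s^{out}+\big(1-\chi(t/R_1)\big)\,\partial_s^{in},
\qquad u=1+\epsilon^{3/2}\cosh t .$$
Let $\widehat G_v$ be the metric that restricts to $g_{c(s,v)}$ on the fibers,
and for which $\zeta$ is orthogonal to the fibers and has length $u/\epsilon$.
On this part of $M_{j,v}$ we define $G_v=\epsilon^2\widehat G_v$. For $s$ near
$0$ and $\ell$ we have $\beta_{c(s,v)}=1$. There the metric is independent of
$s$ and invariant under rotations, so it is compatible with the identification
of the two ends.

\hd{Claim.} {\it For small $\epsilon$, all the metrics $\widehat G_v$ are
negatively curved.}

\hd{Proof of the Claim.} The flow of $\zeta$ preserves $t$ and trivializes the
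disc bundle over $[0,\ell]$. In this trivialization
$$\widehat G_v=\epsilon^{-2}u^2\,ds^2+g(s),$$
where $u$ does not depend on $s$, and $g(s)$ is a smooth family of metrics on a
disc that satisfy (2) and do not depend on $\epsilon$. The constants implied
below depend on $c$ and $\ell$. By compactness they can be taken independent of
$\epsilon$, of $v$ and of the point.

The fibers have unit normal $\nu=(\epsilon/u)\partial_s$ and second fundamental
form $II=(\epsilon/2u)\,\partial_sg$. Thus $II$ and its covariant derivative
along the fibers are $O(\epsilon)$, and $(\epsilon/u)\partial_sII$ is
$O(\epsilon^2)$. Let $\mathcal R$ be the curvature tensor of $\widehat G_v$, and
let $x,y$ be orthonormal vectors tangent to a fiber. Assume $\epsilon$ is so
small that $u\leq2$. The Gauss, Codazzi and Riccati equations, together with
(2), give
\begin{align*}
\mathcal R(x,y,y,x)&\leq-c_0+O(\epsilon^2),\\
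\mathcal R(x,y,y,\nu)&=O(\epsilon),\\
\mathcal R(\nu,y,y,\nu)&=-\frac{\mathrm{Hess}\,u(y,y)}{u}
-\frac{\epsilon}{u}\,(\partial_sII)(y,y)+|II(y,\cdot)|^2
\ \leq\ -c_0\epsilon^{3/2}+O(\epsilon^2).
\end{align*}
Every tangent 2-plane has an orthonormal basis of the form $y$,
$\cos\theta\,x+\sin\theta\,\nu$. For some constant $C_1$ its curvature is at
most
$$-c_0\cos^2\theta+C_1\epsilon\,|\cos\theta|
-c_0\epsilon^{3/2}\sin^2\theta+C_1\epsilon^2 .$$
The second term is at most
$\frac{c_0}{2}\cos^2\theta+\frac{C_1^2}{2c_0}\epsilon^2$. So once
$\epsilon^{3/2}\leq1/2$, the curvature is at most
$-c_0\epsilon^{3/2}+O(\epsilon^2)$. This is negative for small $\epsilon$, which
proves the Claim.

\hd{Step 3. Joining to the hyperbolic metric.} For $t\geq2R_1/3$ we have, in the
outer chart,
$$G_v=d\rho^2+a(\rho)^2\,h+f(\rho)^2\,ds^2,\eqno(4)$$
where
$$a(\rho)=\epsilon\sinh(\rho/\epsilon),\qquad
f(\rho)=1+\epsilon^{3/2}\cosh(\rho/\epsilon).\eqno(5)$$
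The hyperbolic metric has the form (4) with $a=\sinh$ and $f=\cosh$. The
curvature operator of any metric (4) is diagonal, with eigenvalues
$$-\frac{a''}{a},\qquad-\frac{f''}{f},\qquad\frac{1-(a')^2}{a^2},\qquad
-\frac{a'f'}{af}.\eqno(6)$$
At $\rho_1=\epsilon R_1$ the functions (5) have $a'>1$ and $f'>0$. So it
suffices to extend them from $[0,\rho_1]$ to $[0,R]$, with positive second
derivatives, so that they equal $\sinh$ and $\cosh$ near $R$.

Two germs with positive second derivative, at the two ends of an interval, have
such an extension if the slope of the chord is greater than the initial
derivative and less than the final one. As $\epsilon\to0$ we have
$$\rho_1\to0,\qquad a(\rho_1)\to0,\qquad a'(\rho_1)=\cosh R_1,$$
$$f(\rho_1)\to1,\qquad f'(\rho_1)=\epsilon^{1/2}\sinh R_1\to0 .$$
In the limit the required inequalities become
$$\cosh R_1<\frac{\sinh R}{R}<\cosh R,\qquad 0<\frac{\cosh R-1}{R}<\sinh R .$$
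The first is (3), and the others hold for every $R>0$. So the extensions exist
for small $\epsilon$, and we choose them independently of $v$. Define $G_v$ by
(4) for $\rho_1\leq\rho\leq R$, and let it be the hyperbolic metric outside the
tube of radius $R$. These metrics are negatively curved and depend smoothly on
$v$.

Since $\beta_{\bar b}\,\iota=\iota\beta_b$, we have
$\iota^*h_{\bar b,t}=h_{b,t}$. The map $\tau$ also preserves $s$, $t$,
$\partial_s^{out}$ and $\partial_s^{in}$. This gives item 1 of the Proposition.

For $v=\infty$ the metric has the form (4) on the whole tube. Join $(a,f)$ to
$(\sinh,\cosh)$ by a straight line. Along this line we have $a''>0$ for $\rho>0$
and $f''>0$ for $\rho\geq0$. Near $0$ the function $a$ is odd, with $a'(0)=1$
and $a'''(0)>0$, and $f$ is even and positive. So the corresponding metrics are
smooth and $\tau$-invariant, and by (6) they are negatively curved, including
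along $\gamma$. This gives item 2 and proves Proposition 2.2.

\end{document}
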